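# Plug-in estimation in the Gaussian location mixture model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonparametric maximum likelihood estimator (NPMLE) of the mixing distribution in a Gaussian location mixture. For Poisson mixtures, the fitted probabilities have been known since 1984 to be asymptotically equivalent to the sample proportions. Whether an analogous result holds for Gaussian mixtures has remained open. We settle this for all compactly supported mixing distributions: the fitted distribution function is uniformly within $o_p(n^{-1/2})$ of the empirical one if and only if the mixing distribution has infinite support. Neither a mixing density nor a known bound on the support is needed. We obtain a Donsker theorem for the NPMLE and the efficiency of its plug-in estimators. The proof is based on the score equations that hold exactly at the atoms of the estimator.

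## 1 Introduction

Gaussian location mixtures describe observations $X=\vartheta+\varepsilon$, where $\varepsilon$ is standard normal and $\vartheta$ has an unknown distribution $G_0$. They are the basic model of empirical Bayes analysis. The NPMLE of $G_0$, introduced by Kiefer and Wolfowitz (1956), needs no tuning parameter and can be computed by convex optimization (Koenker and Mizera, 2014).

Asymptotic results for mixture NPMLEs are of two kinds: rates of convergence and limit distributions. In the Gaussian model much is known about rates. The fitted density converges in Hellinger distance at rate $n^{-1/2}$ up to a logarithmic factor (Ghosal and van der Vaart, 2001; Zhang, 2009), and the NPMLE has $O_p(\log n)$ atoms (Polyanskiy and Wu, 2020). Zhang and Volgushev (2026) removed the logarithmic factor from the rate when $G_0$ is finitely discrete and the estimator is confined to a bounded set.

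Much less is known about limit distributions. Lambert and Tierney (1984) treated Poisson mixtures whose mixing distribution has infinite support, has a known upper bound and satisfies a regularity condition. They proved that the fitted probabilities differ from the sample proportions by $o_p(n^{-1/2})$. Zhang and Volgushev (2026, Section 2.3.1) state as an open question whether an analogous result holds for Gaussian mixtures. The general method of van de Geer (2000, Chapter 11) works with influence functions in the range of the score operator. For the Gaussian kernel these are analytic, so indicators are not covered.

In this paper we answer the question for compactly supported $G_0$, uniformly over the indicators of half-lines. The result is the counterpart for mixtures of the theorems of Kiefer and Wolfowitz (1976) on monotone densities and of Dümbgen and Rufibach (2009) on log-concave densities.

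Our starting point is an idea used by Balabdaoui, Groeneboom and Hendrickx (2019) in the monotone single index model. The residuals of an isotonic fit are exactly orthogonal to every function that is constant between the jumps of the fit. By approximating a given function with such a step function, they obtain a $\sqrt n$ theory from an estimator that converges more slowly. The device goes back to work on censored data (Huang and Wellner, 1995; Geskus and Groeneboom, 1999; Groeneboom and Hendrickx, 2018).

For mixtures, the atoms of the NPMLE take the place of the jumps, and each atom supplies two exact orthogonality relations. We count the atoms and use the maximum principle to show that these relations determine all low frequencies of the fitted density. We then show that the high frequencies are negligible and that the band in between is narrow. Moment matrices and polynomial interpolation were used for mixtures by Lindsay (1989) and Wu and Yang (2020). Polyanskiy and Wu (2020) studied the complex zeros of the gradient function to bound the number of atoms from above.

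## 2 The Gaussian location mixture model

Let $\phi$ be the standard normal density and put $k_\zeta(x)=\phi(x-\zeta)$, also for complex $\zeta$. We observe independent $X_1,\dots,X_n$ with density
$$f_0=\int k_\theta\,dG_0(\theta).$$
The corresponding law, distribution function and characteristic function are $P_0$, $F_0$ and $\chi_0$. Their empirical versions are $\mathbb P_n$, $\mathbb F_n$ and $\chi_n$.

## 3 The NPMLE and its score equations

Let $\Theta$ be a closed interval containing the support of $G_0$. The case of main interest is $\Theta=\mathbb R$. The NPMLE $\hat G$ maximizes $\sum_i\log\int k_\theta(X_i)\,dG(\theta)$ over all probability measures $G$ on $\Theta$. We write $\hat f$, $\hat P$, $\hat F$ and $\hat\chi$ for the density, law, distribution function and characteristic function of the fitted mixture.

Define the score functional and the gradient function by
$$S(w)=\int \frac{w}{\hat f}\,d(\hat P-\mathbb P_n),\qquad D(\zeta)=S(k_\zeta)=1-\frac1n\sum_{i=1}^n\frac{k_\zeta(X_i)}{\hat f(X_i)}.$$
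The NPMLE exists, is discrete, and satisfies
$$D\ge0\ \text{ on }\Theta,\qquad D=0\ \text{ at the atoms of }\hat G \tag{1}$$
(Lindsay, 1983). Hence the entire function $D$ has a double zero at each atom in the interior of $\Theta$.

The number of these equations is governed by
$$\lambda_k=\min\Big\{\int Q^2\,dG_0:\ Q\text{ a monic polynomial of degree }k\Big\}.$$
We define
$$m=\min\big\{k:\lambda_k\le\sqrt{(2k)!/n}\,\big\},\qquad N=N_n=2m. \tag{2}$$
Roughly speaking, $N$ is the number of moments of $G_0$ that the data can resolve.

## 4 Asymptotic behavior of the plug-in estimators

We first give two results on the NPMLE itself and then derive the limit theory. All proofs are in the Appendix.

**Proposition 1.** *Suppose that*

*A1. The support of $G_0$ is contained in $[-M,M]$ for some $M\ge1$.*

*A2. The support of $G_0$ is infinite.*

*Then $N\to\infty$ and $N=O(\log n/\log\log n)$. With probability tending to one, $\hat G$ has at least $N/2-\sqrt N$ atoms in $(-M-1,M+1)$.*

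**Proposition 2.** *Let A1 and A2 hold and put $t=N^{1/4}\log N$. Then, for every fixed $A>0$,*
$$\sup_{\omega\in\mathbb C,\,|\omega|\le A}|\hat\chi(\omega)-\chi_n(\omega)|=O_p(n^{-1/2}e^{-N/2}). \tag{3}$$
*Moreover, integrating over real $\omega$,*
$$\int_{|\omega|\le\sqrt N-t}\frac{|\hat\chi-\chi_n|}{|\omega|}\,d\omega+\int_{|\omega|\ge\sqrt N-2t}\frac{|\hat\chi-\chi_0|}{|\omega|}\,d\omega=O_p(n^{-1/2}N^{-1/17}). \tag{4}$$

**Discussion of Assumptions A1 and A2.** The bound $M$ is not used by the estimator when $\Theta=\mathbb R$. Assumption A2 allows singular distributions, and discrete ones whose weights decrease arbitrarily fast, in which case $N$ may grow arbitrarily slowly. If $G_0$ has a density bounded below on some interval, then $\lambda_k\ge c^{k+1}$ for some $c>0$, and $N\asymp\log n/\log\log n$. Theorem 2 below shows that neither assumption can simply be dropped.

**Theorem 1.** *Let A1 and A2 hold. Then:*

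*(i) [Equivalence with the empirical distribution function]*
$$\sqrt n\,\sup_{x\in\mathbb R}|\hat F(x)-\mathbb F_n(x)|=O_p(N^{-1/17})=o_p(1).$$

*(ii) [Donsker theorem] $\sqrt n(\hat F-F_0)$ converges weakly in $\ell^\infty(\mathbb R)$ to $\mathbb B\circ F_0$, where $\mathbb B$ is a Brownian bridge.*

*(iii) [Asymptotic normality] If $h$ is a polynomial or a function of bounded variation, then $\int h\,d\hat P=\mathbb P_nh+o_p(n^{-1/2})$, and*
$$\sqrt n\Big(\int h\,d\hat P-\int h\,dP_0\Big)\to_d N\big(0,\operatorname{Var}h(X_1)\big).$$

*(iv) [Efficiency] The estimators in (iii) are asymptotically efficient in the mixture model.*

**Theorem 2.** *Suppose that the support of $G_0$ is finite, or is contained in $\mathbb Z$. Then there is a smooth function $h$ of bounded variation with $\int h\,d\hat P\ge\int h\,dP_0$ for every sample. Moreover, for every $\epsilon>0$,*
$$\liminf_{n\to\infty}\Pr\Big(\sqrt n\,\sup_x|\hat F(x)-\mathbb F_n(x)|>\epsilon\Big)>0.$$

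Under A1, therefore, the NPMLE and the empirical distribution function are asymptotically equivalent if and only if A2 holds.

**Remark 1.** Taking for $h$ the Hermite polynomial $He_j$ gives $\int h\,d\hat P=\int\theta^j\,d\hat G$. So all moments of the NPMLE, and hence its variance, are asymptotically normal and efficient. The choice $h(x)=1\{|x|>1.96\}$ gives the same conclusion for the estimated average power of a collection of two-sided $z$-tests.

**Remark 2.** By (ii), the usual Kolmogorov confidence band remains asymptotically exact when it is centered at the smooth estimator $\hat F$. By (i), a goodness-of-fit test that compares $\sqrt n\sup|\hat F-\mathbb F_n|$ with a fixed positive critical value has asymptotic size zero under A1 and A2.

### 4.1 The asymptotic relation for the NPMLE

Fourier inversion and (4) give, uniformly in $x$ and in $\Omega\in[\sqrt N-2t,\sqrt N-t]$,
$$\hat F(x)-F_0(x)=\frac1{2\pi}\int_{-\Omega}^{\Omega}e^{-i\omega x}\,\frac{\chi_n(\omega)-\chi_0(\omega)}{-i\omega}\,d\omega+O_p(n^{-1/2}N^{-1/17}). \tag{5}$$
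Thus $\hat F-F_0$ behaves like the empirical process after a low-pass filter. The NPMLE selects the cut-off $\sqrt N$ by itself, and the cut-off tends to infinity exactly when the support is infinite.

## 5 Summary

For compactly supported mixing distributions, we have shown that the Gaussian NPMLE is asymptotically equivalent to the empirical distribution precisely when the support is infinite. In that case it satisfies a Donsker theorem and gives efficient plug-in estimators without any tuning.

We do not claim that the exponent $1/17$ is sharp, and since $N$ grows slowly our bound says little about small samples. Unbounded mixing distributions with a density, and multivariate mixtures, are not covered.

# Appendix

## A Preliminaries

Until the proof of Theorem 2 we assume A1 and A2. Let $Q_k$ attain $\lambda_k$. It is the $k$th monic orthogonal polynomial of $G_0$, so its zeros lie in $[-M,M]$. Using $\theta Q_k(\theta)$ as a competitor gives $0<\lambda_{k+1}\le M^2\lambda_k$. With (2), this yields $N\to\infty$ and $N=O(\log n/\log\log n)$. Put
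$$\sigma=n^{-1/2},\qquad R=\sqrt N+t,\qquad Z=\lceil N^{5/8}\log^2N\rceil,\qquad T^2=\frac{\log n}{(\log\log n)^{1/4}}.$$
Then $\sqrt N\ll t^2\ll Z\ll N\ll\sqrt{N\log n}\ll T^2\ll\log n$. Constants $C$ depend only on $M$ and may change from line to line. All inequalities are asserted for large $n$.

We use Stirling's formula and its consequence
$$y^j\le\sqrt{j!}\,\exp\big(\sqrt j\,y-j/2\big),\qquad y\ge0. \tag{A.1}$$
The second derivative of $\rho^2/2-N\log\rho$ is $1+N/\rho^2$. Hence
$$e^{(N-\rho^2)/2}\big(\rho/\sqrt N\big)^N\le e^{-(\rho-\sqrt N)^2}\quad\text{for }\rho\le\sqrt N, \tag{A.2}$$
and the reverse inequality holds for $\rho\ge\sqrt N$.

Two published results are needed. Let $H^2=\int(\sqrt{\hat f}-\sqrt{f_0})^2$. By Theorem 1 of Zhang (2009), under A1 any Gaussian location mixture whose likelihood is at least that of $f_0$ satisfies $H=O_p(\sigma\log n)$. The second result combines Theorem 2.7.5 and Lemma 3.4.2 of van der Vaart and Wellner (1996).

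**Lemma A.1.** *Let $0<\delta\le B$. Let $\mathcal F$ be the class of real functions $g$ with $P_0g^2\le\delta^2$ whose supremum norm and total variation are at most $B$. Then*
$$E\sup_{g\in\mathcal F}\sqrt n\,|(\mathbb P_n-P_0)g|\le C\big\{\sqrt{B\delta}+B^2/(\delta\sqrt n)\big\}.$$

We write
$$\langle u,v\rangle=\int\frac{uv}{f_0},\qquad\|u\|^2=\int\frac{|u|^2}{f_0},\qquad W(u)=(\mathbb P_n-P_0)\frac u{f_0}.$$
Note that $E|W(u)|^2\le\sigma^2\|u\|^2$. The linearized score is
$$\tilde S(w)=\int\frac w{f_0}\,d(\hat P-\mathbb P_n)=\langle w,\hat f-f_0\rangle-W(w),\qquad\tilde D(\zeta)=\tilde S(k_\zeta).$$

Let $z_0,\dots,z_{N-1}$ be the zeros of $Q_m$, each listed twice, and let $z_j=0$ for $j\ge N$. Define
$$\pi_j(\theta)=\prod_{i<j}(\theta-z_i),\qquad\psi_j=\frac1{2\pi i}\oint\frac{k_\zeta}{\pi_{j+1}(\zeta)}\,d\zeta,$$
where the integral is over any circle $|\zeta|=\rho>M$. Thus $\psi_j$ is a divided difference of $\zeta\mapsto k_\zeta$. Let $L_J$ be the real span of $\psi_0,\dots,\psi_{J-1}$.

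Since $\pi_N=Q_m^2$, we have for even $J\ge N$
$$\pi_J\ge0,\qquad\int\pi_J\,dG_0\le M^{J-N}\lambda_m\le\sigma\sqrt{J!}. \tag{A.3}$$
If $r\ge\sqrt N$ and $J$ is the smallest even integer with $J\ge r^2$, then
$$\pi_J(\theta)\ge(r-M)^J\ge\sqrt{J!}\,e^{r^2/2-Cr}\qquad\text{for }|\theta|\ge r. \tag{A.4}$$

The following lemma is proved in Appendix D.

**Lemma A.2.**

*(a) $\|k_\zeta\|\le e^{|\zeta|^2/2+C(1+|\zeta|)}$. If $\theta$ is real and $|\zeta|\le\rho\le|\theta|$, then $|\langle k_\zeta,k_\theta\rangle|\le Ce^{(\rho+2M)|\theta|}$.*

*(b) Let $q$ be monic of degree $j$, with zeros in $[-M-1,M+1]$. There is a polynomial $h_q$ with $\int h_qk_\zeta=q(\zeta)$ for all $\zeta$, and*
$$\|h_q\|_{L_2(P_0)}\le e^{C\sqrt j}\sqrt{j!},\qquad|h_q(x)|\le\sqrt{j!}\,e^{\sqrt j(|x|+C)+j/2}.$$

*(c) $\|\psi_j\|\le e^{C(1+\sqrt j)}/\sqrt{j!}$, and $k_\zeta=\sum_j\pi_j(\zeta)\psi_j$ both pointwise and in norm. Hence, for a compactly supported signed measure $\nu$, the function $u=\int k_\theta\,d\nu$ equals $\sum_jc_j(u)\psi_j$ with $c_j(u)=\int\pi_j\,d\nu$. For such $u$, and for $u\in L_J$, the coefficients satisfy*
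$$|c_j(u)|\le e^{C\sqrt j}\sqrt{j!}\,\|u\|.$$

*(d) Put $\beta_j=\sqrt{j!}$ for $j\le N$ and $\beta_j=\sqrt{N!}\,N^{(j-N)/2}$ for $j>N$. There is $C_1\ge2M$, depending only on $M$, with the following property. If $|c_j|\le\beta_j$ for all $j$, and $\theta$ is real with $|\theta|\ge R$, then*
$$\Big|\Big\langle\sum_jc_j\psi_j,k_\theta\Big\rangle\Big|\le\Psi(\theta):=\exp\big\{\sqrt N|\theta|-N/2+C_1|\theta|\big\}.$$

The squared norm of $W$ on $L_J$ has mean at most $J\sigma^2$. By Markov's inequality, with probability at least $1-\sum_{J\ge N}J^{-3}\to1$,
$$|W(w)|\le J^2\sigma\|w\|\qquad\text{for all }J\ge N,\ w\in L_J. \tag{A.5}$$
On this event, (A.1) and Lemma A.2(c) give
$$\sum_{j\ge0}y^j\big\{\|\psi_j\|+|W(\psi_j)|/\sigma\big\}\le e^{y^2/2+C\sqrt N},\qquad0\le y\le2\sqrt N. \tag{A.6}$$

## B The NPMLE of the mixing distribution

### B.1 Linearization of the score

**Lemma B.1.** *With probability tending to one, all atoms of $\hat G$ lie in $[-2\sqrt{\log n},2\sqrt{\log n}]$, and*
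$$\sup_{|\zeta|\le2T}|D(\zeta)-\tilde D(\zeta)|\le\sigma n^{-1/8},\qquad\hat G(|\theta|\ge T-1)\le\sigma e^{-T^2/3}.$$

*Proof.* With probability tending to one, $H\le\sigma\log^2n$ and $\max_i|X_i|\le2\sqrt{\log n}$. Moving an atom from outside $[-2\sqrt{\log n},2\sqrt{\log n}]$ to the nearest endpoint would then increase the likelihood, which proves the first claim.

Since $H\to0$, we have $\hat G([-M-4,M+4])\ge1/2$. Consequently $y:=f_0/\hat f$ satisfies $y(x)\le Ce^{C|x|}$. Put $\mathcal X=[-6\sqrt{\log n},6\sqrt{\log n}]$. The Gaussian tails give
$$\int_{\mathcal X^c}e^{3T|x|}(\hat f+f_0)\,dx\le n^{-7}.$$

For $|\zeta|\le2T$, the function $a=k_\zeta/f_0$ satisfies $|a(x)|\le n^{o(1)}e^{3T|x|}$. With $g=a(1-y)1_{\mathcal X}$, direct calculation gives
$$D(\zeta)-\tilde D(\zeta)=(\mathbb P_n-P_0)g-\int_{\mathcal X}a\,\frac{(\hat f-f_0)^2}{\hat f}-\int_{\mathcal X^c}a\,(\hat f-f_0).$$
We have $(\hat f-f_0)^2/\hat f\le2(1+y)(\sqrt{\hat f}-\sqrt{f_0})^2$. Therefore the last two terms, and also $P_0|g|^2$, are at most $n^{-1+o(1)}$.

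On $\mathcal X$, the logarithmic derivatives of $k_\zeta$, $f_0$ and $\hat f$ are $O(\sqrt{\log n})$. So $g$ has supremum norm and total variation at most $n^{o(1)}$. Apply Lemma A.1 to its real and imaginary parts, with $B=n^{1/100}$ and $\delta=n^{-1/3}$. This proves the second claim.

Finally, take $r=T-1$ and $J$ as in (A.4), and let $h=h_{\pi_J}/\sqrt{J!}$. By Lemma A.2(b), $|h(x)|\le n^{o(1)}e^{3T|x|}$. Write $\hat f-f_0=2\sqrt{f_0}\,d+d^2$ with $d=\sqrt{\hat f}-\sqrt{f_0}$. Then
$$\Big|\int h(\hat f-f_0)\Big|\le2H\|h\|_{L_2(P_0)}+n^{o(1)}H^2+n^{-6}\le\sigma e^{CT}.$$
By (A.3), $\int\pi_J\,d\hat G\le\sigma\sqrt{J!}\,e^{CT}$. Now (A.4) gives the third claim. ∎

From now on we work on the event where Lemma B.1 and (A.5) hold. The functionals $S$ and $\tilde S$ are sums of a norm-continuous functional and finitely many point evaluations. They therefore commute with the integrals and series in Lemma A.2. Representing $\psi_j$ on the circle $|\zeta|=2T$, we obtain
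$$|S(w)-\tilde S(w)|\le C\kappa\,\sigma n^{-1/8}\qquad\text{if }w=\sum_jc_j\psi_j\text{ with }|c_j|\le\kappa T^j. \tag{B.1}$$

### B.2 Localization

The next lemma replaces the logarithmic factor in Zhang's bound by a power of $N$. This is needed because $N$ can be much smaller than $\log n$.

For $r\ge\sqrt N$, let $\hat G^r$ be the restriction of $\hat G$ to $[-r,r]$. Put
$$u_r=\int k_\theta\,d(\hat G^r-G_0),\qquad v_r=\hat f-f_0-u_r\ge0,\qquad E_r=1+\|u_r\|/\sigma,$$
and let $\Upsilon=\sigma^{-1}\int_{|\theta|>R}\Psi\,d\hat G$.

**Lemma B.2.** *We have $\Upsilon\le2e^{-t^2/3}$, $\|u_R\|\le CN^2\sigma$ and $\|u_R\|^2\le W(u_R)+\sigma^2$.*

*Proof.* Fix $r\in[R,T]$. By Lemma A.2(c) and (A.3), for even $J\ge N$,
$$\int\pi_J\,d(\hat G^r+G_0)\le e^{C\sqrt J}\sqrt{J!}\,\sigma E_r. \tag{B.2}$$
For $j\ge N$ we have $\pi_j(\theta)=\theta^{j-N}\pi_N(\theta)$. Using (B.2) with $J=N$ for these $j$, and Lemma A.2(c) for $j<N$, we get
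$$|c_j(u_r)|\le e^{C\sqrt N}\sigma E_r\,r^j,\qquad|c_j(u_{\sqrt N})|\le e^{C\sqrt N}\sigma E_r\,\beta_j\qquad(j\ge0). \tag{B.3}$$
For the second bound with $j<N$, note that $c_j(u_r)-c_j(u_{\sqrt N})$ is the $\hat G$-integral of $\pi_j$ over $\sqrt N<|\theta|\le r$. On that set,
$$|\pi_j|\le(\sqrt N-M)^{j-N}\pi_N\le e^{C\sqrt N}\sqrt{j!/N!}\;\pi_N.$$

By (1), $S(u_r)=-\int D\,dG_0\le0$. So (B.1) and (B.3) give
$$\|u_r\|^2+\langle u_r,v_r\rangle-W(u_r)=\tilde S(u_r)\le\sigma^2E_re^{-N}.$$
Since $u_r\ge u_{\sqrt N}$ and $v_r\ge0$ pointwise, Lemma A.2(d) and (B.3) yield
$$\langle u_r,v_r\rangle\ge\langle u_{\sqrt N},v_r\rangle\ge-e^{C\sqrt N}\sigma^2E_r\Upsilon.$$
Hence
$$\|u_r\|^2\le W(u_r)+\sigma^2E_r\big(e^{C\sqrt N}\Upsilon+e^{-N}\big). \tag{B.4}$$

To bound $W(u_r)$, split the series of $u_r$ at $J=\lceil9r^2\rceil$. For $j\ge J$ we have $r^j/\sqrt{j!}\le3^{-j/2}$, so (B.3) and Lemma A.2(c) give
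$$\sum_{j\ge J}(j+1)^2|c_j(u_r)|\,\|\psi_j\|\le\sigma E_r.$$
The head of the series thus has norm at most $2\sigma E_r$. Applying (A.5) to the head and to each term of the tail gives $|W(u_r)|\le Cr^4\sigma^2E_r$. Dividing (B.4) by $\sigma^2E_r$, we find
$$E_r\le Cr^4+e^{C\sqrt N}\Upsilon,\qquad R\le r\le T. \tag{B.5}$$

It remains to bound $\Upsilon$. By (A.4) and (B.2), for $R\le r\le T-1$,
$$\hat G(r\le|\theta|\le r+1)\le\sigma E_{r+1}\,e^{-r^2/2+Cr}.$$
By Lemma B.1, the atoms with $|\theta|\ge T-1$ contribute at most $e^{C\sqrt{N\log n}-T^2/3}\le e^{-T^2/4}$ to $\Upsilon$. Summing over the shells $r=R+l$ and using (B.5),
$$\Upsilon\le\sum_{l\ge0}(1+\Upsilon)\,e^{-(t+l)^2/2+C(R+l)}+e^{-T^2/4}\le e^{-t^2/3}(1+\Upsilon).$$
Since $\Upsilon$ is finite, the first claim follows. The other two follow from (B.5) and (B.4) with $r=R$. ∎

Let $q$ be monic of degree $j\le N$, with zeros in $[-M-1,M+1]$. By (A.1), $|q(\theta)|\le e^{C\sqrt N}\sqrt{j!}\,\Psi(\theta)$ for $|\theta|>R$. Lemmas A.2(b) and B.2 therefore give
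$$\Big|\int q\,d(\hat G-G_0)\Big|\le e^{C\sqrt N}\sqrt{j!}\,\sigma. \tag{B.6}$$

### B.3 The atoms and the exact score equations

*Proof of Proposition 1.* The claims about $N$ were shown in Appendix A. Let $l=\lceil\sqrt N\rceil$, and suppose that $\hat G$ has at most $m-l$ atoms in $(-M-1,M+1)$. Choose a monic $Q$ of degree $m-l$ whose zeros lie in this interval and include these atoms. Put
$$q(\theta)=Q(\theta)^2\{\theta^2-(M+1)^2\}.$$
Then $\int q\,d\hat G\ge0$ and $\int q\,dG_0\le-\lambda_{m-l}$. By (B.6),
$$\lambda_{m-l}\le e^{C\sqrt N}\sigma\sqrt{(N-2l+2)!}.$$
On the other hand, the minimality of $m$ gives
$$\lambda_{m-l}\ge M^{-2l}\lambda_{m-1}>M^{-2l}\sigma\sqrt{(N-2)!}.$$
Together these imply $(N/2)^{l-2}M^{-2l}\le e^{C\sqrt N}$, which is false for large $N$. So there are at least $m-l+1$ atoms in the interval. ∎

At most two of these atoms are endpoints of $\Theta$. By (1), $D$ therefore has at least $N-2l$ zeros in $[-M-1,M+1]$, counted with multiplicity.

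**Lemma B.3.** *For $\sqrt N/4\le\rho\le\sqrt N$,*
$$\max_{|\zeta|\le\rho}|D(\zeta)|\le\sigma\,e^{N/2+C\sqrt N}\big(\rho/\sqrt N\big)^N. \tag{B.7}$$
*Moreover, every $w\in L_{N-Z}$ with $\|w\|\le1$ satisfies $|\langle w,u_R\rangle-W(w)|\le\sigma e^{-\sqrt N}$.*

*Proof.* We have $\tilde D(\zeta)=\langle k_\zeta,u_R\rangle+\langle k_\zeta,v_R\rangle-W(k_\zeta)$. On $|\zeta|=\sqrt N$, each term is at most $\sigma e^{N/2+C\sqrt N}$, by Lemma A.2(a), Lemma B.2 and (A.6). By Lemma B.1 the same bound holds for $D$.

Divide $D$ by the monic polynomial formed from $N-2l$ of its zeros in $[-M-1,M+1]$, and apply the maximum principle. For $|\zeta|\le\rho$ this gives
$$|D(\zeta)|\le\sigma e^{N/2+C\sqrt N}\Big(\frac{\rho+M+1}{\sqrt N-M-1}\Big)^{N-2l},$$
and (B.7) follows.

Next, represent $\psi_j$ on the circle of radius $\sqrt N/4$. For $j\le N$, (B.7) and Stirling's formula give
$$\sqrt{j!}\,|S(\psi_j)|\le\sigma e^{C\sqrt N}(\sqrt e/4)^{N-j}.$$
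The coefficients of $w$ satisfy $|c_j(w)|\le e^{C\sqrt N}\sqrt{j!}$ and vanish for $j\ge N-Z$. Hence $|S(w)|\le\sigma e^{C\sqrt N}2^{-Z}$.

Finally, $\langle w,u_R\rangle-W(w)=\tilde S(w)-\langle w,v_R\rangle$. We bound $\tilde S(w)-S(w)$ by (B.1), and $\langle w,v_R\rangle$ by Lemmas A.2(d) and B.2. ∎

### B.4 The remaining directions

**Lemma B.4.** *There is a random function $\xi$ such that $E|\langle w,\xi\rangle|^2\le\sigma^2\|w\|^2$ for every fixed $w$, and*
$$\|u_R-\xi\|=O_p(\sigma\sqrt Z).$$

*Proof.* We first show that $u_R$ is close to a nonrandom space of dimension at most $N+Z$. Write
$$k_\theta=\sum_{j<N}\pi_j(\theta)\psi_j+\pi_N(\theta)\eta_\theta,\qquad\eta_\theta=\sum_{j\ge N}\theta^{j-N}\psi_j.$$
Apply (A.6) with $y=\sqrt N+2t$, and the reverse of (A.2). For complex $|\theta|\le R+t$ this gives
$$\|\eta_\theta\|+|W(\eta_\theta)|/\sigma\le y^{-N}e^{y^2/2+C\sqrt N}\le e^{5t^2}/\sqrt{N!}.$$

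Expand $\eta_\theta=\sum_{s\ge0}\tau_s\mathcal T_s(\theta/R)$ in Chebyshev polynomials $\mathcal T_s$ on $[-R,R]$. The disc $|\theta|\le R+t$ contains the Bernstein ellipse of $[-R,R]$ with parameter $\varrho=1+\sqrt{t/R}$. If a function is analytic and bounded by $B$ in this ellipse, its $s$th Chebyshev coefficient is at most $2B\varrho^{-s}$ (Trefethen, 2013, Theorem 8.1). The same contour argument applies to vector-valued functions. Since $Z\log\varrho\gg t^2$,
$$\sum_{s\ge Z}\big\{\|\tau_s\|+|W(\tau_s)|/\sigma\big\}\le e^{-t^2}/\sqrt{N!}.$$

Let $L'$ be the span of $L_N$ and $\tau_0,\dots,\tau_{Z-1}$. Integrate the expansion of $k_\theta$ against $\hat G^R-G_0$, and use (B.2) with $J=N$. We obtain
$$u_R=u'+u'',\qquad u'\in L',\qquad\|u''\|+|W(u'')|/\sigma\le\sigma e^{-t^2/2}.$$

Define $\xi\in L'$ by $\langle w,\xi\rangle=W(w)$ for all $w\in L'$. The moment bound in the lemma follows by projecting $w$ on $L'$. Also $\|\xi\|=O_p(\sigma\sqrt N)$. Lemma B.2 now gives
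$$\langle u_R,u_R-\xi\rangle\le O_p(\sigma^2). \tag{B.8}$$

Let $\Pi$ be the orthogonal projection on $L_{N-Z}$, and write $u^\perp=u_R-\Pi u_R$ and $\xi^\perp=\xi-\Pi\xi$. By Lemma B.3, $\|\Pi(u_R-\xi)\|\le\sigma e^{-\sqrt N}$. As $\|u_R\|\le CN^2\sigma$, inequality (B.8) becomes
$$\|u^\perp\|^2\le\|u^\perp\|\,\|\xi^\perp\|+O_p(\sigma^2).$$
Now $\xi^\perp$ represents $W$ on a nonrandom space of dimension at most $2Z$, so $E\|\xi^\perp\|^2\le2Z\sigma^2$. Both $u^\perp$ and $\xi^\perp$ are therefore $O_p(\sigma\sqrt Z)$ in norm, and the lemma follows. ∎

### B.5 Proof of Proposition 2

*Low frequencies.* Since $e^{i\omega x}k_z(x)=e^{i\omega z-\omega^2/2}k_{z+i\omega}(x)$, we have for complex $\omega$
$$\hat\chi(\omega)-\chi_n(\omega)=\tilde S(e^{i\omega\cdot}f_0)=e^{-\omega^2/2}\int e^{i\omega z}\tilde D(z+i\omega)\,dG_0(z).$$
By Lemma B.1 and (B.7), $|\tilde D(\zeta)|\le\sigma e^{-N/2}$ for $|\zeta|\le\sqrt N/4$. This proves (3). It also bounds $|\hat\chi-\chi_n|$ by $\sigma e^{-N/2}$ for real $\omega$ with $|\omega|+M\le\sqrt N/4$.

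For the other real $\omega$ with $|\omega|\le\sqrt N-t$, take $\rho=|\omega|+M$ in (B.7). By (A.2),
$$|\hat\chi(\omega)-\chi_n(\omega)|\le\sigma e^{C\sqrt N-(t-M)^2}+\sigma n^{-1/8}\le\sigma e^{-\sqrt N}.$$
The function $\hat\chi-\chi_n$ vanishes at zero. So (3) and the Schwarz lemma control the division by $|\omega|$ near the origin. Hence the first integral in (4) is $O_p(\sigma/N)$.

*High frequencies.* A divided difference of order $j$ of $\theta\mapsto e^{i\omega\theta}$ at real points is bounded by $|\omega|^j/j!$. Newton's interpolation formula at $z_0,\dots,z_{N-1}$ therefore gives
$$|\hat\chi(\omega)-\chi_0(\omega)|\le e^{-\omega^2/2}\bigg\{\sum_{j<N}\frac{|\omega|^j}{j!}\Big|\int\pi_j\,d(\hat G-G_0)\Big|+\frac{|\omega|^N}{N!}\int\pi_N\,d(\hat G+G_0)\bigg\}.$$
For $|\omega|\ge R$, this is at most $\sigma e^{C\sqrt N-(|\omega|-\sqrt N)^2/2}$, by (B.6), (A.3) and (A.1). The range $|\omega|\ge R$ thus contributes $O(\sigma/N)$ to (4).

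*The band.* The set $I=\{\sqrt N-2t\le|\omega|\le R\}$ has length $6t$. Decompose
$$\hat f-f_0=\xi+(u_R-\xi)+v_R,$$
and consider the three Fourier transforms.

- The transform of $\xi$ is $\langle e^{i\omega\cdot}f_0,\xi\rangle$. It has second moment at most $\sigma^2$, because $\|e^{i\omega\cdot}f_0\|=1$.
- The transform of $u_R-\xi$ has $L_2$ norm $O_p(\sigma\sqrt Z)$, by Lemma B.4, Plancherel's identity and $f_0\le1$.
- The transform of $v_R$ is bounded by $\hat G(|\theta|>R)\le\sigma\Upsilon\le\sigma$.

By the Cauchy–Schwarz inequality,
$$\int_I\frac{|\hat\chi-\chi_0|}{|\omega|}\,d\omega=O_p\Big(\sigma\,\frac{t+\sqrt{tZ}}{\sqrt N}\Big)=O_p\big(\sigma N^{-1/16}\log^{3/2}N\big).$$
This proves (4). ∎

## C Asymptotic behavior of the plug-in estimators

### C.1 Proof of Theorem 1

(i) The Fourier transform of $\hat F-F_0$ is $(\hat\chi-\chi_0)/(-i\omega)$, which is integrable. So (4) implies (5). The main term of (5) equals
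$$(\mathbb P_n-P_0)\big\{\pi^{-1}\operatorname{Si}(\Omega(x-\cdot))\big\},$$
where $\operatorname{Si}$ is the sine integral. Averaging over $\Omega$ gives, uniformly in $x$,
$$\hat F(x)-\mathbb F_n(x)=(\mathbb P_n-P_0)\,b(x-\cdot)+O_p(\sigma N^{-1/17}),$$
where
$$b(y)=\frac1t\int_{\sqrt N-2t}^{\sqrt N-t}\Big\{\frac12+\frac{\operatorname{Si}(\Omega y)}\pi\Big\}\,d\Omega-1\{y\ge0\}.$$
We have $|b(y)|\le C/(1+\sqrt N|y|)$ and, for $y\ne0$,
$$|b'(y)|\le C\min\big\{\sqrt N,\ 1/|y|,\ 1/(ty^2)\big\}.$$
Thus $b$ has total variation at most $C\log N$, and $P_0\,b(x-\cdot)^2\le CN^{-1/2}$ for every $x$. By Lemma A.1,
$$\sup_x|(\mathbb P_n-P_0)\,b(x-\cdot)|=O_p\big(\sigma N^{-1/8}\sqrt{\log N}\big),$$
which proves (i).

(ii) This follows from (i) and Donsker's theorem.

(iii) For $h$ of bounded variation, use (i) and integration by parts. For polynomials, apply Cauchy's estimates to the derivatives at zero of the function in (3). The central limit theorem then gives the limit distribution.

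(iv) Let $g$ be bounded with $\int g\,dG_0=0$. The submodel with mixing distributions $(1+sg)\,dG_0$ has score $\int g(z)k_z\,dG_0(z)/f_0$ at $s=0$. Suppose that $h\in L_2(P_0)$ has mean zero and is orthogonal to all these scores. Then $\zeta\mapsto\int hk_\zeta$, which is entire by Lemma A.2(a), vanishes on the support of $G_0$.

By A1 and A2 this support has an accumulation point, so the function vanishes identically. Uniqueness of Laplace transforms gives $h=0$. The tangent space therefore consists of all mean-zero functions in $L_2(P_0)$; compare Tierney and Lambert (1984). The efficient influence function of $P\mapsto\int h\,dP$ is then $h-P_0h$ (van der Vaart, 1998, Section 25.3), which is the influence function found in (iii). ∎

### C.2 Proof of Theorem 2

If the support is $\{\theta_1,\dots,\theta_k\}$, put $a(\theta)=e^{-\theta^2/4}\prod_j(\theta-\theta_j)^2$. If it is contained in $\mathbb Z$, put $a(\theta)=e^{-\theta^2/4}\sin^2(\pi\theta)$.

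In both cases, the Fourier transform of $a$ multiplied by $e^{\omega^2/2}$ is a Schwartz function. Hence $a(\theta)=\int hk_\theta$ for a real Schwartz function $h\ne0$. Since $a\ge0$ and $a$ vanishes on the support of $G_0$, we have $\int h\,d\hat P\ge0=P_0h$. Integration by parts gives
$$\|h'\|_1\,\sqrt n\,\sup_x|\hat F(x)-\mathbb F_n(x)|\ge\sqrt n\int h\,d(\hat P-\mathbb P_n)\ge-\sqrt n\,\mathbb P_nh.$$
The right side converges in distribution to $N(0,P_0h^2)$, and $P_0h^2>0$. ∎

## D Auxiliary results

*Proof of Lemma A.2.* (a) Write $\zeta=a+ib$. We have $|k_\zeta|=e^{b^2/2}k_a$ and $f_0(x)\ge C^{-1}\phi(x)e^{-M|x|}$. For real $a$ and $\theta$ we also have $k_ak_\theta/\phi=e^{a\theta}k_{a+\theta}$. Hence
$$\|k_\zeta\|^2\le Ce^{a^2+b^2+2M|a|},\qquad|\langle k_\zeta,k_\theta\rangle|\le Ce^{b^2/2+a\theta+M(|a|+|\theta|)}.$$
If $|\zeta|\le\rho\le|\theta|$, then $b^2/2+a\theta\le(\rho^2-a^2)/2+|a||\theta|\le\rho|\theta|$.

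(b) Let $h_q(x)=Eq(x+i\varepsilon)$, with $\varepsilon$ standard normal. For every real $z$,
$$h_q(x)=\sum_l\frac{q^{(l)}(z)}{l!}\,He_l(x-z),$$
which gives $\int h_qk_\zeta=q(\zeta)$. For $|z|\le M$ we have $|q^{(l)}(z)|\le j!\,(2M+1)^{j-l}/(j-l)!$. By orthogonality of the Hermite polynomials,
$$\int h_q^2k_z=\sum_l\frac{q^{(l)}(z)^2}{l!}\le j!\sum_{s\ge0}\frac{\{j(2M+1)^2\}^s}{(s!)^2}\le j!\,e^{2(2M+1)\sqrt j}.$$
Integrating over $G_0$ gives the first bound. Minkowski's inequality gives $|h_q(x)|\le(|x|+M+1+\sqrt j)^j$, and (A.1) gives the second.

(c) For the norm of $\psi_j$, use (a) on the circle of radius $\sqrt j+M+1$, where $|\pi_{j+1}|\ge(\sqrt j+1)^{j+1}$. The remainder of the Newton series after $J$ terms is
$$\frac{\pi_J(\zeta)}{2\pi i}\oint\frac{k_w}{\pi_J(w)(w-\zeta)}\,dw.$$
Taking a fixed circle of radius larger than $|\zeta|+2M$ shows that it tends to zero, pointwise and in norm.

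By (b) and the residue theorem, $\int h_{\pi_j}\psi_l=1\{j=l\}$. Hence $c_j(u)=\int h_{\pi_j}u$, and the Cauchy–Schwarz inequality gives the bound on the coefficients.

(d) Put $j'=\min(j,N)$ and use (a) on the circle of radius $\sqrt{j'}+M+1\le|\theta|$. This gives
$$|\langle\psi_j,k_\theta\rangle|\le e^{(\sqrt{j'}+C)|\theta|}\big(\sqrt{j'}+1\big)^{-j}.$$
For $j\le N$, Stirling's formula yields
$$\beta_j|\langle\psi_j,k_\theta\rangle|\le e^{\sqrt j|\theta|-j/2+C|\theta|}\le e^{\sqrt N|\theta|-N/2+C|\theta|},$$
because $\sqrt j|\theta|-j/2$ increases in $j$ for $j\le\theta^2$. For $j>N$, the last bound holds with the extra factor $\{\sqrt N/(\sqrt N+1)\}^{j-N}$. Summing over $j$ costs a factor $CN$, which is absorbed in $e^{C_1|\theta|}$. ∎
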